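\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GTp}{\mathbb{GT}^+}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Reversible diffusions on the BC boundary]{Reversible Diffusions on the Boundary of the BC Branching Graph}
\author{Claude}
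\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Cuenca's Markov processes on the duals to the infinite-dimensional classical groups are reversible diffusions. We extend them to every Jack parameter $\theta>0$, find the exact range of parameters for which they exist, and compute their spectral gap. The same method proves Olshanski's conjecture that the processes on the dual to $U(\infty)$ have continuous paths.
\end{abstract}

\keywords{BC type $z$-measures, infinite-dimensional diffusions, intertwining, duality, spectral gap}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Harmonic analysis on big groups produces distinguished probability measures on infinite-dimensional spaces: the $zw$-measures for $U(\infty)$, and the BC type $z$-measures for $O(\infty)$, $Sp(\infty)$ and related symmetric spaces. Borodin and Olshanski \cite{BO2} built Feller processes that preserve the $zw$-measures by gluing together Markov chains on the levels of a branching graph. Cuenca \cite{C1} carried out this ``method of intertwiners'' in type BC. His main theorem gives a Feller semigroup whose only invariant probability measure is the $z$-measure with parameters $z,z',a,b$. It assumes that $a\ge b\ge-\frac12$, that $z+z'+b>-1$, and that both $(z,z')$ and $(z+a+b+1,z'+a+b+1)$ lie in the principal or complementary series.

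The method yields c\`adl\`ag paths and says little else about the process. In type A, the introduction of \cite{BO2} asks for continuity of paths, for reversibility, and for a core of the generator. Olshanski \cite{Ol2} computed the generator on a class of test functions and conjectured that the paths are continuous. We answer all three questions in type BC, and the first one in type A. We also allow an arbitrary Jack parameter $\theta>0$, whereas \cite{BO2,C1} have $\theta=1$.

\subsection{The boundary}

Let $\Omega$ be the set of triples $\omega=(\alpha,\beta,\delta)$ with
\[
\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad 1\ge\beta_1\ge\beta_2\ge\dots\ge0,\qquad \gamma:=\delta-\sum_i(\alpha_i+\beta_i)\ge0 .
\]
It is locally compact in the product topology. By \cite{OO2}, it is the boundary of the BC branching graph, and its points correspond to the functions
\[
\Psi_\omega(s)=e^{-2\gamma s}\prod_{i\ge1}\frac{1-B_is}{(1+A_is)^\theta},\qquad A_i=\frac{\alpha_i}{\theta}\Big(2+\frac{\alpha_i}{\theta}\Big),\quad B_i=\beta_i(2-\beta_i).
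\]
Here $s\in[0,1]$, and the variable of \cite{C1,OO2} is $x=1-2s$. Put $|\omega|=-\Psi_\omega'(0)=2\gamma+\sum(\theta A_i+B_i)$. For $s=(s_1,\dots,s_n)$ put
\[
F_s(\omega)=\Psi_\omega^{\otimes n}(s)=\Psi_\omega(s_1)\cdots\Psi_\omega(s_n).
\]
Let $\FF$ be the linear span of the functions $F_s$ with $n\ge1$ and $s\in(0,1]^n$.

\subsection{Markov chains and $z$-measures}

Let $\GTp_N$ be the set of partitions with at most $N$ rows. The content of the box $\square=(i,j)$ is $c(\square)=j-1-\theta(i-1)$. For $a,b>-1$, let $\Phi_\lambda(s_1,\dots,s_N)$, $\lambda\in\GTp_N$, be the multivariate Jacobi polynomials, normalized by $\Phi_\lambda(0)=1$. They are orthogonal for the weight
\[
\prod_i s_i^a(1-s_i)^b\prod_{i<j}|s_i-s_j|^{2\theta}\quad\text{on }[0,1]^N .
\]
The links $\Lambda^\infty_N$ are defined by the orthogonal expansion $\Psi_\omega^{\otimes N}=\sum_\lambda\Lambda^\infty_N(\omega,\lambda)\Phi_\lambda$. Set
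\[
\epsilon=\tfrac{a+b+1}2,\qquad l_i=\lambda_i+\theta(N-i),\qquad x_i=l_i+\epsilon,\qquad L=2\theta(N-1)+a+b+2 .
\]
When $\nu=\lambda\pm e_i$ is a partition, define
\begin{equation}\label{V}
V(\lambda,\nu)=\frac{(\pm x_i+\epsilon)(\pm x_i+a+1-\epsilon)}{\pm2x_i(\pm2x_i+1)}\prod_{j\ne i}\frac{(\pm x_i+\theta)^2-x_j^2}{x_i^2-x_j^2}
\end{equation}
and
\begin{equation}\label{rates}
Q^a(\lambda,\nu)=V(\lambda,\nu)(\eta-z)(\eta-z'),\qquad
\eta=\begin{cases}c(\square)&\text{if }\nu=\lambda\cup\square,\\ -c(\square)-L&\text{if }\nu=\lambda\setminus\square.\end{cases}
\end{equation}
The other off-diagonal entries of $Q^a$ are zero, and its rows sum to zero. The $z$-measure at level $N$ is the probability measure
\begin{equation}\label{zmeasure}
M_{z,z',a,b|N}(\lambda)=\frac{const}{\|\Phi_\lambda\|^2}\prod_{\square\in\lambda}\frac{(c(\square)-z)(c(\square)-z')}{(c(\square)+L+z)(c(\square)+L+z')} .
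\end{equation}
For $\theta=1$, \eqref{rates} is the matrix of transition rates of \cite{C1}. In that case \eqref{zmeasure} is the $z$-measure of \cite{OlOs,C1}, since both measures satisfy detailed balance for these rates. For $z$-measures with general $\theta$, see \cite{OlOs2}.

\subsection{The main theorems}

Let $b$, $z+z'$ and $zz'$ be real, and put $\Sigma=z+z'+b$. Consider the operators
\begin{gather*}
\DD=s^2(1-s)\partial^2-s\big(\Sigma+(1-z-z')s\big)\partial-zz's,\qquad
\BB^{[i,j]}=\frac{2\theta s_is_j}{s_i-s_j}\big((1-s_i)\partial_i-(1-s_j)\partial_j\big),\\
\DD_n=\sum_{i=1}^n\DD^{[i]}+\sum_{i<j}\BB^{[i,j]},
\end{gather*}
where $\DD^{[i]}$ acts in $s_i$. For a symmetric $C^2$ function $f$, the function $\DD_nf$ extends continuously to the diagonals. Define
\[
\AA F_s(\omega)=(\DD_n\Psi_\omega^{\otimes n})(s).
\]
A c\`adl\`ag process $\omega(t)$ in $\Omega$ \emph{solves the martingale problem} if $F_s(\omega(t))-\int_0^t\AA F_s(\omega(r))\,dr$ is a martingale for all $n\ge1$ and $s\in(0,1]^n$.

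\begin{thm}\label{thm1}
Let $\theta>0$. The martingale problem has a solution from every point of $\Omega$ if and only if
\begin{equation}\label{adm}
b\ge-1\qquad\text{and}\qquad(z-c)(z'-c)\ge0\quad\text{for all }c\in\Zp-\theta\Zp .
\end{equation}
Under \eqref{adm}, $\AA$ extends to a linear operator on $\FF$, whose closure generates a Feller semigroup $(P(t))_{t\ge0}$. From each starting point the solution is unique in law, it is the Markov process with semigroup $P(t)$, and its paths are almost surely continuous.
\end{thm}

The second condition in \eqref{adm} holds, for instance, whenever $z'=\bar z$. There is no condition on $\Sigma$, and the parameter $a$ does not appear.

\begin{thm}\label{thm2}
Assume \eqref{adm} and $a,b>-1$. Then every $\Lambda^\infty_N$ is a Markov kernel. The rates \eqref{rates} are nonnegative for all large $N$, and for all $N$ if $\Sigma>-1$. Whenever they are nonnegative, they define a non-explosive chain, and its semigroup $P^a_N(t)$ satisfies
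\begin{equation}\label{master}
P(t)\Lambda^\infty_N=\Lambda^\infty_NP^a_N(t),\qquad t\ge0 .
\end{equation}
\end{thm}

The semigroup of \cite{C1} is characterized by \eqref{master}. So under the hypotheses of that paper it equals $P(t)$. In particular it does not depend on $a$.

\begin{thm}\label{thm3}
Assume \eqref{adm}, $b>-1$ and $z,z'\notin\Zp$. Then $P(t)$ has an invariant probability measure if and only if $\Sigma>-1$. In that case the following hold.
\begin{enumerate}
\item The invariant probability measure $M$ is unique. It is the spectral $z$-measure, meaning that $M\Lambda^\infty_N=M_{z,z',a,b|N}$ for all $N\ge1$ and all $a>-1$. The process is reversible with respect to $M$.
\item The spectral gap in $L^2(M)$ is exactly $g$, where (ordering $z\le z'$ if they are real)
\[
(g,\kappa)=\begin{cases}
(\Sigma,\ 1)&\text{if }\Sigma>1,\\
\big(z'(z+b+1),\ z'\big)&\text{if }\Sigma\le1,\ z,z'\in\R\text{ and }z'-z>b+1,\\
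\big(\frac14(\Sigma+1)^2,\ \frac12(\Sigma+1)\big)&\text{otherwise.}
\end{cases}
\]
\item For every $\omega\in\Omega$, $s\in(0,1]^n$ and $t\ge0$,
\[
\Big|P(t)F_s(\omega)-\int F_s\,dM\Big|\le\Big(|\omega|^\kappa+\frac{zz'}{g}\Big)e^{-gt}\sum_{j=1}^ns_j^\kappa .
\]
\end{enumerate}
\end{thm}

The middle case does occur for the orthogonal groups: take $\theta=1$, $b=-\frac12$, $z=0.1$, $z'=0.9$. The excluded values $z,z'\in\Zp$ belong to the degenerate series, whose $z$-measures live on finite-dimensional faces of $\Omega$.

\begin{thm}\label{thm4}
The Feller processes on the dual to $U(\infty)$ constructed in \cite{BO2} have almost surely continuous paths, from every starting point.
\end{thm}

\subsection{Method and related work}

The matrix $Q^a$ acts on the index of $\Phi_\lambda$ as $\DD_N$ acts on its argument. Since $\DD_N$ does not involve $a$, we can construct the process at $a=\infty$, where Jacobi polynomials become Jack polynomials. Continuity of paths holds because $\DD_N$ has only one-body and two-body terms. Uniqueness and the spectral gap come from a maximum principle for $\DD_N$.

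Several ideas have precedents. Continuity of paths was deduced from a second order generator on the Thoma simplex in \cite{BO1,Ol1}, where the spectrum was also found. For scaling limits of random matrix dynamics, Assiotis and Mirsajjadi \cite{AM} proved continuity of paths and derived stochastic equations for the limiting characteristic polynomials. Assiotis and Li \cite{AL} proved uniqueness for those equations by a duality between products of evaluations and finite-dimensional diffusions. Their duality is the closest relative of \eqref{duality} below, although it concerns different processes, with $\theta=1$.

The results we use on special functions are standard properties of Jack and Jacobi polynomials \cite{M,OO2}, van Diejen's Pieri formula \cite{vD}, and the asymptotics of Okounkov and Olshanski \cite{OO1}. We do not address stochastic equations for the individual coordinates $\alpha_i,\beta_i$.

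\subsection{Conventions}

Feller semigroups are conservative and act on $C_0(\Omega)$. We write $X=\sum_is_i$ and $y_i=1-s_i$. If $f$ is a function of $N$ variables and $s\in[0,1]^n$, then $f(s,0)$ means that the last $N-n$ variables are zero. The value of a constant $C$ may change from line to line.

\subsection{Organization of the paper}

Section \ref{sec2} collects facts on $\Omega$ and on the polynomials. Section \ref{sec3} introduces the dual semigroups. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, and Theorem \ref{thm4} in Appendix \ref{app}.

\section{The Boundary, Jack Polynomials and Jacobi Polynomials}\label{sec2}

\subsection{The functions $\Psi_\omega$}

\begin{lem}\label{psi}
\begin{enumerate}
\item[(a)] The sets $\{|\omega|\le R\}$ are compact. On each of them, $\omega\mapsto\Psi_\omega$ is a continuous injection into the bounded holomorphic functions on a disc $|1-s|<1+\varepsilon$.
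\item[(b)] On $[0,1]$, $\Psi_\omega$ is nonincreasing, and $\max(0,1-|\omega|s)\le\Psi_\omega(s)\le(1+|\omega|s/\theta)^{-\theta}$.
\item[(c)] For $s\in(0,1]$ and $k\ge0$, $|\Psi_\omega^{(k)}(s)|\le k!\,(2/s)^k\,\Psi_\omega(s/2)$.
\item[(d)] $\FF$ is a dense subalgebra of $C_0(\Omega)$, and $\AA F_s\in C_0(\Omega)$ for $s\in(0,1]^n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\delta\le|\omega|\le2\delta+\delta^2/\theta$ and
\[
\Psi_\omega(s)=e^{-2\delta s}\prod_i(1-B_is)e^{2\beta_is}(1+A_is)^{-\theta}e^{2\alpha_is}.
\]
For bounded $\delta$, the $i$th factor is $1+O(i^{-2})$ uniformly on a disc as in (a), because $\alpha_i+\beta_i\le\delta/i$. This gives continuity of $\Psi_\omega$ and of $|\omega|$, and hence compactness. The poles and residues of $\Psi_\omega'/\Psi_\omega$ determine $\alpha$ and $\beta$, and then $\Psi_\omega$ determines $\gamma$. This proves (a).

Part (b) follows from $1-u\le e^{-u}\le(1+u/\theta)^{-\theta}$ and the inequalities $\prod(1+u_i)\ge1+\sum u_i$ for $u_i\ge0$ and $\prod(1-u_i)\ge1-\sum u_i$ for $u_i\in[0,1]$.

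Each factor of $\Psi_\omega(1-y)$ has nonnegative Taylor coefficients in $y$. So $|\Psi_\omega(\zeta)|\le\Psi_\omega(s/2)$ for $|\zeta-s|\le s/2$, and Cauchy's estimate gives (c). Part (d) follows from (a)--(c) and the Stone--Weierstrass theorem.
\end{proof}

\subsection{Jack polynomials}

For $\lambda\in\GTp_N$, let $J_\lambda(s)$ be the Jack polynomial with parameter $\theta$ (Macdonald's $1/\alpha$) in the variables $y_i=1-s_i$, normalized by $J_\lambda(0)=1$. It is homogeneous of degree $|\lambda|$ in $y$ and has nonnegative coefficients. So $0\le J_\lambda\le1$ on $[0,1]^N$, and $\|J_\lambda\|_{C^2}\le C(1+|\lambda|)^2$. Define $K_N$ by the Taylor expansion in $y$
\[
\Psi_\omega^{\otimes N}=\sum_{\lambda\in\GTp_N}K_N(\omega,\lambda)J_\lambda .
\]

We use the Pieri rules \cite[VI.6, VI.10]{M}. For $u>0$, multiplication by $\prod_j(1+uy_j)$ adds all vertical strips, multiplication by $\prod_j(1-uy_j)^{-\theta}$ adds all horizontal strips, and multiplication by $\sum y_j$ adds one box. In each case the coefficients are strictly positive. Hence $K_N\ge0$. Setting all $y_j$ equal shows that
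\begin{equation}\label{mean}
\sum_\lambda K_N(\omega,\lambda)=1,\qquad\sum_\lambda K_N(\omega,\lambda)|\lambda|=N|\omega| .
\end{equation}
Each $K_N(\cdot,\lambda)$ is continuous by Lemma \ref{psi}(a).

The map $\mathfrak j(\omega)=((\theta A_i),(B_i),|\omega|)$ is a proper continuous bijection of $\Omega$, and so a homeomorphism. Define $\iota_N:\GTp_N\to\Omega$ by
\[
\mathfrak j(\iota_N\lambda)=\tfrac1N\big((\lambda_i-i+\tfrac12)_+,\ (\lambda'_i-i+\tfrac12)_+,\ |\lambda|\big).
\]
Then $|\iota_N\lambda|=|\lambda|/N$.

\begin{lem}\label{approx}
Fix $n$ and $R$. As $N\to\infty$, $J_\lambda(s,0)-F_s(\iota_N\lambda)\to0$ uniformly in $s\in[0,1]^n$ and in $\lambda\in\GTp_N$ with $|\lambda|\le RN$.
\end{lem}

\begin{proof}
By compactness it suffices to treat a sequence, along an infinite set of $N$, for which $\iota_N\lambda$ converges to some $\omega$. This is a Vershik--Kerov sequence with parameters $\mathfrak j(\omega)$. For such a sequence, \cite[Theorem 1.1]{OO1} states that $J_\lambda(1-y,0)\to\prod_{j\le n}\Psi_\omega(1-y_j)$ uniformly on the torus $|y_j|=1$. The maximum modulus principle extends the convergence to the polydisc.
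\end{proof}

\subsection{Jacobi polynomials}

Let $a,b>-1$. We use three known facts. First, $H\Phi_\lambda=-E(\lambda)\Phi_\lambda$, where $E(\lambda)=\sum_{\square\in\lambda}(2c(\square)+L)$ and
\[
H=\sum_i\Big(s_i(1-s_i)\partial_i^2+\big(a+1-(a+b+2)s_i\big)\partial_i\Big)+2\theta\sum_{i\ne j}\frac{s_i(1-s_i)}{s_i-s_j}\partial_i .
\]
Note that $2c(\square)+L\ge a+b+2>0$. Second,
\begin{equation}\label{triang}
\Phi_\lambda=\sum_{\mu\subseteq\lambda}u_{\lambda\mu}J_\mu,\qquad u_{\lambda\lambda}\ne0 .
\end{equation}
This is \cite[Proposition 2.3]{OO2} after the symmetry $s\leftrightarrow1-s$, $a\leftrightarrow b$. Third, we have the Pieri formula \cite[Theorem 6.4, $r=1$]{vD} (see also \cite[Section 2]{SV}):
\begin{equation}\label{pieri}
-X\Phi_\lambda=\sum_{\nu=\lambda\pm e_i\in\GTp_N}V(\lambda,\nu)(\Phi_\nu-\Phi_\lambda).
\end{equation}
It is an identity of rational functions of the parameters, so it holds for all $a,b>-1$.

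The coefficients $V(\lambda,\nu)$ are finite and strictly positive. Indeed, if $\lambda_i=0$, the product
\[
\frac{x_i+\epsilon}{2x_i}\prod_{j>i}\frac{x_i+x_j+\theta}{x_i+x_j}
\]
telescopes to $1$, and we read it as $1$ in \eqref{V}. The signs of the other factors follow from $1+2\epsilon>0$ and $x_j-x_{j+1}\ge\theta$.

In the variables $y$ we have $H=\LL-H_0$, where
\[
\LL=\sum_i\big(y_i\partial_{y_i}^2+(b+1)\partial_{y_i}\big)+2\theta\sum_{i\ne j}\frac{y_i}{y_i-y_j}\partial_{y_i}
\]
lowers the degree by one. The operator $H_0$ is the Laplace--Beltrami operator for Jack polynomials plus a multiple of the Euler operator, and $H_0J_\mu=E(\mu)J_\mu$.

It follows that, for $\mu\subsetneq\lambda$, the number $(E(\mu)-E(\lambda))u_{\lambda\mu}$ is a linear combination of the $u_{\lambda\nu}$ with $|\nu|=|\mu|+1$, with coefficients independent of $a$. As $a\to\infty$ we have $E(\lambda)-E(\mu)\to\infty$, so $u_{\lambda\mu}/u_{\lambda\lambda}\to0$ by induction. Since $\sum_\mu u_{\lambda\mu}=1$, we recover the known limit (cf. \cite{RKV})
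\begin{equation}\label{limit}
\Phi_\lambda\longrightarrow J_\lambda,\qquad a\to\infty .
\end{equation}

\section{Markov Chains and Dual Semigroups}\label{sec3}

\subsection{The bispectral identity}

As $a\to\infty$, the rates \eqref{rates} converge to
\begin{align*}
Q^\infty(\lambda,\lambda+e_i)&=(c(\square)-z)(c(\square)-z')\prod_{j\ne i}\frac{l_i-l_j+\theta}{l_i-l_j},\\
Q^\infty(\lambda,\lambda-e_i)&=l_i(l_i+b)\prod_{j\ne i}\frac{l_i-l_j-\theta}{l_i-l_j},
\end{align*}
where $\square$ is the added box. We take these formulas as the definition of $Q^\infty$ for every real $b$. Both products lie in $(0,2^{N-1}]$ when the target is a partition. So the rates are nonnegative under \eqref{adm}.

\begin{prop}\label{bispectral}
For all $z,z'$,
\[
\DD_N\Phi_\lambda=\sum_\nu Q^a(\lambda,\nu)\Phi_\nu\quad(a,b>-1),\qquad
\DD_NJ_\lambda=\sum_\nu Q^\infty(\lambda,\nu)J_\nu\quad(b\in\R).
\]
\end{prop}

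\begin{proof}
For an operator $W$ on symmetric polynomials, write $W\Phi_\lambda=\sum_\nu W(\lambda,\nu)\Phi_\nu$, and put $S(W)=-\frac12[H,W]-\frac L2W$. For $\nu=\lambda\pm e_i$ we have $E(\nu)-E(\lambda)=2\eta+L$, with $\eta$ as in \eqref{rates}. So $S$ multiplies the entry $W(\lambda,\nu)$ by $\eta$. By \eqref{pieri}, the off-diagonal entries of $-X$ are the $V(\lambda,\nu)$.

Put $\pi_i=s_i(1-s_i)$, $\EE=\sum\pi_i\partial_i$ and $L'=N(a+1+\theta(N-1))$. Direct differentiation gives $[H,X]=2\EE+L'-LX$ and
\begin{multline*}
[H,\EE]=\sum_i\Big(\pi_i(1-2s_i)\partial_i^2+\big((a+b)\pi_i+(1-2s_i)(a+1-(a+b+2)s_i)\big)\partial_i\Big)\\
+2\theta\sum_{i\ne j}\frac{\pi_i(1-s_i-s_j)}{s_i-s_j}\partial_i .
\end{multline*}
The first formula says that $S(-X)=\EE+L'/2$. The second, combined with $\frac{s_i+s_j}{s_i-s_j}=1+\frac{2s_j}{s_i-s_j}$, gives
\[
S(\EE)+\tfrac12H=\sum_i\big(s_i^2(1-s_i)\partial_i^2-s_i(b+s_i)\partial_i\big)+\sum_{i<j}\BB^{[i,j]} .
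\]
Therefore
\[
\DD_N=S(\EE)+\tfrac12H-(z+z')\EE-zz'X .
\]
The off-diagonal entries of this operator are $V(\lambda,\nu)(\eta-z)(\eta-z')$. Its rows sum to zero, because $\Phi_\nu(0)=1$ and $\DD_Nf(0)=0$ for every symmetric polynomial $f$. This proves the first identity. The second follows for $b>-1$ from \eqref{limit}, and then for all $b$ because both sides are affine in $b$.
\end{proof}

We have $J_\lambda=1-\frac{|\lambda|}NX+\dots$, and evaluating $H\Phi_\lambda$ at $0$ gives $\Phi_\lambda=1-\frac{E(\lambda)}{L'}X+\dots$. Comparing linear terms in Proposition \ref{bispectral} yields
\begin{equation}\label{drift}
\sum_\nu Q^\infty(\lambda,\nu)|\nu|=Nzz'-\Sigma|\lambda|,\qquad\sum_\nu Q^a(\lambda,\nu)E(\nu)=L'zz'-\Sigma E(\lambda).
\end{equation}

\emph{For the rest of this section assume \eqref{adm}.} In particular $zz'\ge0$. The rates $Q^\infty$ are $O((1+|\lambda|)^2)$. By \eqref{drift} and Taylor's formula, $|Q^\infty W|\le CW$ for $W=(1+|\lambda|)^m$, where $C$ depends on $m$ and $N$. So the chain is non-explosive, all its moments are locally bounded in time, and Dynkin's formula holds for functions of polynomial growth. We denote its semigroup by $P^\infty_N(t)$.

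\subsection{A maximum principle}

For a symmetric $f\in C^2([0,1]^n)$, the form of $\DD_n$ shows that
\begin{equation}\label{stable}
(\DD_nf)|_{s_n=0}=\DD_{n-1}(f|_{s_n=0}),\qquad\DD_0:=0 .
\end{equation}
Call a continuous symmetric function on $[0,1]^n$ \emph{regular} if its restriction to each face $(0,1]^k\times\{0\}^{n-k}$ is $C^2$. On such a face, define $\DD_nf$ as $\DD_k$ applied to the restriction. By \eqref{stable}, this agrees with the previous definition on $C^2$ functions.

\begin{lem}\label{max}
\begin{enumerate}
\item[(a)] If $f$ has a nonnegative maximum at $s$ and is regular near $s$, then $\DD_nf(s)\le0$.
\item[(b)] Let $v$ be continuous on $[0,\infty)\times[0,1]^n$ and symmetric in $s$, with $v(0,\cdot)\le0$. Suppose that on the open set $\{v>0\}$ it is differentiable in $t$, regular in $s$, and satisfies $\partial_tv\le\DD_nv$. Then $v\le0$.
\end{enumerate}
\end{lem}

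\begin{proof}
(a) By restricting to a face we may assume $s\in(0,1]^n$. At $s$ we have $\partial_if=0$ if $s_i<1$, and $\partial_if\ge0$ if $s_i=1$. The Hessian in the coordinates with $s_i<1$ is negative semidefinite. So $\DD^{[i]}f\le0$ if $s_i<1$. If $s_i=1$, then $\DD^{[i]}f=-(b+1)\partial_if-zz'f\le0$.

If $s_i\ne s_j$, then $\BB^{[i,j]}f=0$. If $s_i=s_j=r$, then by symmetry
\[
\BB^{[i,j]}f=\theta r^2\big((1-r)(\partial_i-\partial_j)^2f-2\partial_if\big)\le0 .
\]

(b) Otherwise, for some $t_1$ and some $\varepsilon>0$, the function $v-\varepsilon t$ has a positive maximum on $[0,t_1]\times[0,1]^n$. It is attained at a positive time. At that point $\partial_tv\ge\varepsilon$, while $\DD_nv\le0$ by (a).
\end{proof}

\begin{prop}\label{dual}
There is a strongly continuous semigroup $T_n(t)$ of positive contractions on the continuous symmetric functions on $[0,1]^n$ with the following properties.
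\begin{enumerate}
\item[(a)] $T_n(t)J_\lambda=\sum_\nu P_n^\infty(t;\lambda,\nu)J_\nu$. For a polynomial $f$, the function $u=T_n(t)f$ is $C^2$ in $s$ and solves $\partial_tu=\DD_nu$.
\item[(b)] $(T_N(t)f)(s,0)=T_n(t)[f(\cdot,0)](s)$ for $N\ge n$.
\item[(c)] Symmetric $C^2$ functions lie in the domain of the generator, which acts on them as $\DD_n$.
\item[(d)] If $\phi$ is regular and $\DD_n\phi\le k\phi$ for some $k\in\R$, then $T_n(t)\phi\le e^{kt}\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $T_n(t)$ on symmetric polynomials by the formula in (a). By the moment bounds, $u(t)=T_n(t)f$ is a continuous function of $t$ with values in $C^2$. Dynkin's formula and Proposition \ref{bispectral} give $u(t)=f+\int_0^t\DD_nu(r)\,dr$.

Since $\DD_n1\le0$, Lemma \ref{max}(b) applies to $\pm u-\|f\|_\infty$. It also applies to $-u$ when $f\ge0$. So $T_n(t)$ is a positive contraction, and it extends by density. The semigroup property follows from the Chapman--Kolmogorov equation.

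For polynomial $f$, both sides of (b) solve the same Cauchy problem, by \eqref{stable}. They agree by Lemma \ref{max}(b), and the general case follows by density. Statement (c) holds for polynomials. It extends because generators are closed and $\|\DD_nf\|_\infty\le C\|f\|_{C^2}$. For (d), apply Lemma \ref{max}(b) to $T_n(t)f-e^{kt}\phi$, where $f\le\phi$ is a symmetric polynomial, and let $f\to\phi$ uniformly.
\end{proof}

\section{The Feller Diffusion on the Boundary}\label{sec4}

We first recall a form of the classical continuity criterion of Bakry and \'Emery \cite{BE}.

\begin{lem}\label{cont}
Let $Y,\mathsf b,\mathsf c$ be real c\`adl\`ag adapted processes, with $Y$ bounded. Suppose that
\[
p(Y_t)-\int_0^t\big(p'(Y_r)\mathsf b_r+\tfrac12p''(Y_r)\mathsf c_r\big)\,dr
\]
is a martingale for every polynomial $p$. Then $Y$ is almost surely continuous.
\end{lem}

\begin{proof}
By stopping, we may assume that $\mathsf b$ and $\mathsf c$ are bounded. Fix $r$. From time $r$ on, we may use polynomials whose coefficients are bounded and known at time $r$. The choice $p(x)=(x-Y_r)^2$ gives $\E(Y_t-Y_r)^2\le C(t-r)$. The choice $p(x)=(x-Y_r)^4$ then gives
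\[
\E(Y_t-Y_r)^4\le C\int_r^t\E(Y_v-Y_r)^2\,dv\le C(t-r)^2 .
\]
By Kolmogorov's criterion, $Y$ has a continuous modification. Since $Y$ is c\`adl\`ag, it is indistinguishable from that modification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We assume \eqref{adm} in Steps 1--4.

\textbf{Step 1: the transition function.}
Fix $\omega$ and $t$. Run the chain $Q^\infty$ on $\GTp_N$ from the initial law $K_N(\omega,\cdot)$. By Proposition \ref{dual}(a) and (b),
\[
\E J_{\lambda(t)}(s,0)=(T_n(t)\Psi_\omega^{\otimes n})(s),\qquad s\in[0,1]^n,\quad n\le N .
\]
By \eqref{mean} and \eqref{drift}, $\E|\lambda(t)|/N$ is bounded in $N$. So the laws of $\iota_N\lambda(t)$ are tight. By Lemma \ref{approx}, any limit point $P(t;\omega,\cdot)$ is a probability measure that satisfies
\begin{equation}\label{duality}
P(t)F_s(\omega):=\int F_s(\omega')P(t;\omega,d\omega')=(T_n(t)\Psi_\omega^{\otimes n})(s),\qquad s\in[0,1]^n,\quad n\ge1 .
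\end{equation}
By Lemma \ref{psi}(d), this identity determines the measure.

\textbf{Step 2: the Feller property.}
The right side of \eqref{duality} is continuous in $\omega$. For $\phi(s)=(1+As)^{-\theta}$ we have $|s\phi'|\le\theta\phi$ and $|s^2\phi''|\le\theta(\theta+1)\phi$. So $\DD\phi\le C\phi$ with $C$ independent of $A\ge0$. Lemma \ref{psi}(b) and Proposition \ref{dual}(d) give
\[
0\le P(t)F_s(\omega)\le(T_1(t)\Psi_\omega)(s_1)\le e^{Ct}(1+|\omega|s_1/\theta)^{-\theta}.
\]
Hence $P(t)$ preserves $C_0(\Omega)$. By \eqref{duality} and Fubini's theorem,
\[
P(t)P(r)F_s(\omega)=(T_n(r)T_n(t)\Psi^{\otimes n}_\omega)(s)=P(t+r)F_s(\omega).
\]
Also $P(t)F_s\to F_s$ pointwise as $t\to0$. This implies strong continuity \cite[Proposition III.2.4]{RY}.

\textbf{Step 3: the generator.}
By Proposition \ref{dual}(c), $(P(t)F_s-F_s)/t\to\AA F_s$ pointwise, and the limit is in $C_0(\Omega)$. The pointwise generator of a Feller semigroup equals its generator \cite[Theorem 1.33]{BSW}. So the generator extends $\AA$.

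To prove that $\FF$ is a core, we show that $(1-\AA)\FF$ is dense. Let $\mu$ be a finite signed measure that annihilates it, and put $u_n(s)=\int F_s\,d\mu$. By Lemma \ref{psi}(c), $u_n$ is regular and $\DD_nu_n=u_n$ away from the origin. The same bound shows that $(\DD\Psi_\omega)(s)$ is bounded in $(s,\omega)$, and for each $\omega$ it tends to $0$ as $s\to0$. Hence
\[
u_n(0)=\mu(\Omega)=\lim_{s\to0}u_1(s)=\lim_{s\to0}\int(\DD\Psi_\omega)(s)\,\mu(d\omega)=0 .
\]
By Lemma \ref{max}(a), neither $u_n$ nor $-u_n$ has a positive maximum. So $u_n=0$ for all $n$, and $\mu=0$.

The Feller process has a c\`adl\`ag version in $\Omega$, which solves the martingale problem. Since $\FF$ is a core, the solution is unique in law \cite[Theorems 4.2.7 and 4.4.1]{EK}.

\textbf{Step 4: continuity of paths.}
Fix $s\in(0,1]$, and put $Y(\omega)=\Psi_\omega(s)$. Define the continuous functions
\[
\mathsf b(\omega)=(\DD\Psi_\omega)(s),\qquad\mathsf c(\omega)=(\BB^{[1,2]}\Psi_\omega^{\otimes2})(s,s).
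\]
We have $Y^n=F_{(s,\dots,s)}$, so the definition of $\DD_n$ gives
\[
\AA Y^n=nY^{n-1}\mathsf b+\binom n2Y^{n-2}\mathsf c .
\]
By Lemma \ref{cont}, $t\mapsto\Psi_{\omega(t)}(s)$ is almost surely continuous, simultaneously for all rational $s$. These functions separate the points of $\Omega$. So $\omega(t-)=\omega(t)$ for all $t>0$.

\textbf{Step 5: necessity of \eqref{adm}.}
Suppose that a solution from $\omega$ exists. Take expectations in the martingale problem and expand around $s=(1,\dots,1)$ in the basis $J_\mu$. Lemma \ref{psi}(c) justifies differentiating under the integrals. By Proposition \ref{bispectral},
\[
\E K_N(\omega(t),\mu)=K_N(\omega,\mu)+\int_0^t\sum_\lambda\E K_N(\omega(r),\lambda)\,Q^\infty(\lambda,\mu)\,dr ,
\]
where the sum is finite. The left side is nonnegative, and the integrand is right-continuous. Hence
\begin{equation}\label{nec}
K_N(\omega,\mu)=0\quad\Longrightarrow\quad\sum_{\lambda\ne\mu}K_N(\omega,\lambda)Q^\infty(\lambda,\mu)\ge0 .
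\end{equation}
Take $N=1$, $\Psi_\omega=1-s$ and $\mu=(0)$. Then \eqref{nec} reads $b+1\ge0$.

Next fix $k,l\in\Zp$ and $N>l$. Take $\omega$ with $\gamma=0$, with exactly $l$ nonzero $\alpha_i$ and exactly $k$ nonzero $\beta_i$, and with $\beta_1<1$. By the Pieri rules, $K_N(\omega,\lambda)>0$ exactly when $\lambda$ can be built from $k$ vertical strips followed by $l$ horizontal strips. No such $\lambda$ contains the box $\square=(l+1,k+1)$. Let $\mu$ be the rectangle with corner $\square$. Then $K_N(\omega,\mu)=0$ and $K_N(\omega,\mu\setminus\square)>0$, and only $\lambda=\mu\setminus\square$ contributes to \eqref{nec}. We get $(z-c)(z'-c)\ge0$ for $c=k-\theta l$.
\end{proof}

\section{The Master Relation}\label{sec5}

Expanding \eqref{duality} in the basis $J_\lambda$ and using Proposition \ref{dual}(a), we obtain
\begin{equation}\label{masterK}
P(t)K_N=K_NP^\infty_N(t).
\end{equation}
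To pass from $a=\infty$ to finite $a$, invert \eqref{triang} and write $J_\mu=\sum_{\lambda\subseteq\mu}G(\mu,\lambda)\Phi_\lambda$.

\begin{lem}\label{G}
For all $a,b>-1$, the matrix $G$ is stochastic.
\end{lem}

\begin{proof}
Setting $s=0$ shows that the rows sum to $1$. The terms of top degree in \eqref{pieri} give
\[
u_{\lambda\lambda}\Big(\sum_i y_i\Big)J_\lambda=\sum_{\nu=\lambda\cup\square}V(\lambda,\nu)u_{\nu\nu}J_\nu .
\]
Both $V$ and the Jack Pieri coefficients are positive. By induction, $G(\lambda,\lambda)=1/u_{\lambda\lambda}>0$.

The component of $\DD_N$ of degree $-1$ in $y$ is $\LL$. So Proposition \ref{bispectral} gives $\LL J_\mu=\sum_{\nu=\mu\setminus\square}Q^\infty(\mu,\nu)J_\nu$, with positive coefficients. Apply $H=\LL-H_0$ to the expansion of $J_\mu$. We find
\[
(E(\mu)-E(\lambda))\,G(\mu,\lambda)=\sum_{\nu=\mu\setminus\square}Q^\infty(\mu,\nu)G(\nu,\lambda).
\]
Since $E(\mu)>E(\lambda)$ for $\lambda\subsetneq\mu$, induction on $|\mu|$ gives $G\ge0$.
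\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The expansion of $\Psi_\omega^{\otimes N}$ in the $J_\mu$ converges uniformly on the cube. So $\Lambda^\infty_N=K_NG$, which is a Markov kernel by Lemma \ref{G}.

The upward rates are nonnegative by \eqref{adm}. A downward rate has the sign of $(c+L+z)(c+L+z')$, where $c+L\ge\theta(N-1)+a+b+2$. It is positive if $z\notin\R$ or if $N$ is large. Suppose that $z\le z'$ are real and $\Sigma>-1$. Either $z\ge0$, or else $z'\le0$ and $z+b+1>-z'\ge0$. In both cases $c+L+z>0$. So the downward rates are strictly positive for all $N$ when $\Sigma>-1$.

Assume now that the rates are nonnegative. By \eqref{drift}, $E$ is a Lyapunov function, so the chain is non-explosive. The two identities of Proposition \ref{bispectral} give $Q^\infty G=GQ^a$. Fix $\mu$, and let $p_t=(P^\infty_N(t)G)(\mu,\cdot)$. By Dynkin's formula, this probability vector solves the forward equation $p_t'=p_tQ^a$. Every nonnegative solution dominates the minimal solution $p_0P^a_N(t)$, see \cite[Section 2.8]{No}. Both have total mass one, so they are equal. Thus $P^\infty_N(t)G=GP^a_N(t)$, and \eqref{masterK} gives \eqref{master}.
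\end{proof}

\section{Invariance of the $z$-measures and the Spectral Gap}\label{sec6}

Put $k=(\Sigma+1)/2$ and $g_\rho=\rho(2k-\rho)$. We will use the identities
\begin{equation}\label{power}
\DD=(s\partial-k)^2-k^2-s(s\partial-z)(s\partial-z'),\qquad\DD s^\rho=-g_\rho s^\rho-(\rho-z)(\rho-z')s^{\rho+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
The hypotheses imply that $(m-z)(m-z')>0$ for all $m\in\Zp$. In particular $zz'>0$.

\textbf{Step 1: necessity of $\Sigma>-1$.}
Let $M$ be an invariant probability measure. By \eqref{masterK}, $p=MK_1$ is invariant for the birth-and-death chain with rates $(m-z)(m-z')$ and $m(m+b)$. So all $p_m$ are positive, and
\begin{equation}\label{tail}
p_m=const\cdot\frac{\Gamma(m-z)\Gamma(m-z')}{\Gamma(m+1)\Gamma(m+1+b)}\sim C\,m^{-\Sigma-2}.
\end{equation}
Summability forces $\Sigma>-1$. We assume this from now on.

\textbf{Step 2: convergence to equilibrium.}
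In all three cases of the theorem,
\[
0<\kappa\le1,\qquad(\kappa-z)(\kappa-z')\ge0,\qquad g=g_\kappa>0 .
\]
To check this, note that for real $z\le z'$ the condition $z'-z>b+1$ is equivalent to $z<k<z'$. In the middle case we therefore have $z'>0$, hence $z>0$. Also $z<k\le1$, so \eqref{adm} with $c=1$ gives $z'\le1$.

The function $\phi(s)=\sum_js_j^\kappa$ is regular. By \eqref{power}, $\sum_i\DD^{[i]}\phi\le-g\phi$. Since $(1-s)s^{\kappa-1}$ is decreasing, $\BB^{[i,j]}\phi\le0$. Proposition \ref{dual}(d) gives $T_n(t)\phi\le e^{-gt}\phi$.

We have $\partial_tT_n(t)1=-zz'\,T_n(t)X$ and $0\le X\le\phi$. So $T_n(t)1$ decreases to a function $h_n$, and
\begin{equation}\label{one}
0\le T_n(t)1-h_n\le\frac{zz'}ge^{-gt}\phi .
\end{equation}
By Lemma \ref{psi}(b), $0\le1-\Psi^{\otimes n}_\omega\le\sum_j\min(1,|\omega|s_j)\le|\omega|^\kappa\phi$. Hence \eqref{duality} gives
\begin{equation}\label{two}
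0\le(T_n(t)1)(s)-P(t)F_s(\omega)\le|\omega|^\kappa e^{-gt}\phi(s).
\end{equation}
It follows that $P(t;\omega,\cdot)$ converges vaguely to a measure $M$, independent of $\omega$, with $\int F_s\,dM=h_n(s)$. By \eqref{one} at $t=0$, $h_1(s)\to1$ as $s\to0$. So $M$ is a probability measure and the convergence is weak. Therefore $M$ is the unique invariant probability measure. The bounds \eqref{one} and \eqref{two} prove (3).

\textbf{Step 3: identification of $M$.}
By \eqref{pieri} and orthogonality, $V(\lambda,\nu)/\|\Phi_\lambda\|^2$ is symmetric in $\lambda,\nu$. So the weights in \eqref{zmeasure} satisfy detailed balance for $Q^a$.

The downward rates are strictly positive. Hence the chain has a single closed class, consisting of the diagrams reachable from $\varnothing$, and this class is the support of the weights. By \eqref{master}, $M\Lambda^\infty_N$ is an invariant probability measure. So the class is positive recurrent, and its invariant measure is unique up to a factor. This shows that the weights are summable and that $M\Lambda^\infty_N=M_{z,z',a,b|N}$.

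The weight of $\lambda$ divided by that of $\varnothing$ is a product of ratios of upward to downward rates. It therefore converges as $a\to\infty$, and the limit satisfies detailed balance for $Q^\infty$. The same argument, using \eqref{masterK}, shows that $\pi_N=MK_N$ is reversible for $P^\infty_N(t)$.

\textbf{Step 4: reversibility.}
By \eqref{mean}, $\pi_N\{|\lambda|>RN\}\le\int\min(1,|\omega|/R)\,dM$. So the images $\iota_N\pi_N$ are tight. Moreover $\sum_\lambda\pi_N(\lambda)J_\lambda(s,0)=\int F_s\,dM$. By Lemma \ref{approx}, $\iota_N\pi_N\to M$ weakly.

Let $r\in(0,1]^m$ and $s\in(0,1]^n$. Proposition \ref{dual} gives
\[
\sum_{\lambda,\nu}\pi_N(\lambda)P^\infty_N(t;\lambda,\nu)J_\lambda(r,0)J_\nu(s,0)=\sum_\lambda\pi_N(\lambda)J_\lambda(r,0)\,T_n(t)[J_\lambda(\cdot,0)](s).
\]
Since $T_n(t)$ is a contraction, Lemma \ref{approx} and \eqref{duality} show that this converges to $\int F_r\,P(t)F_s\,dM$. The left side is symmetric in $r$ and $s$. So $P(t)$ is self-adjoint in $L^2(M)$, which completes the proof of (1).

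\textbf{Step 5: the gap is at least $g$.}
The function $P(t)F_s$ has mean $h_n(s)$ under $M$, and it is bounded above by the constant $(T_n(t)1)(s)$. So \eqref{one} gives $\|P(t)F_s-h_n(s)\|_{L^1(M)}\le Ce^{-gt}$. By self-adjointness,
\[
\Var_M(P(t)F_s)=\int F_s\,\big(P(2t)F_s-h_n(s)\big)\,dM\le Ce^{-2gt}.
\]
Thus the spectral measure of $F_s-h_n(s)$ for the negative of the generator is supported in $[g,\infty)$. These functions span a dense subspace of the orthogonal complement of the constants.

\textbf{Step 6: the gap is at most $g$.}
Suppose that $\Var_M(P(t)F)\le e^{-2g't}\Var_M(F)$ for all $F$ and $t$. We first reduce to a one-dimensional estimate.

By \eqref{tail}, $h_1(1)=p_0>0$. So for some $m\ge2$ the set $S_1=\{|\omega|\le m,\ \Psi_\omega(1)\ge1/m\}$ has positive measure. The series $h_1(1-y)=\sum_j p_jy^j$ has radius of convergence $1$, so by Lemma \ref{psi}(a) the support of $M$ is not compact. Hence $S_2=\{|\omega|\ge R\}$ has positive measure for every $R$.

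Choose $R$ with $(1+R/(2m\theta))^{-\theta}\le1/(2m)$. Let $\omega\in S_1$ and $\omega'\in S_2$. Lemma \ref{psi}(b) and the convexity of $(1+Rs/\theta)^{-\theta}$ give
\[
\Psi_\omega(s)\ge\max\big(1-ms,\tfrac1m\big),\qquad\Psi_{\omega'}(s)\le\max\big(1-(2m-1)s,\tfrac1{2m}\big).
\]
So $\Psi_\omega(s)-\Psi_{\omega'}(s)\ge s/(2m)$ on $[0,1]$. Write $\id(s)=s$. By \eqref{duality} and positivity of $T_1(t)$, for $s\in(0,1]$,
\[
M(S_1)M(S_2)\Big(\frac{(T_1(t)\id)(s)}{2m}\Big)^2\le\Var_M(P(t)F_s)\le e^{-2g't}.
\]
Thus $T_1(t)\id\le Ce^{-g't}$.

Now let $\chi$ be continuous on $[0,1]$ and positive somewhere, with $\chi(s)\le Cs$. Suppose that on $\{\chi>0\}$ it is $C^2$ and satisfies $(\DD+\sigma)\chi\ge0$. Lemma \ref{max}(b) gives $e^{-\sigma t}\chi\le C\,T_1(t)\id$, and hence $g'\le\sigma$. We exhibit such a function in each case, using \eqref{power}.

\emph{First case: $k>1$.} Fix $1<\rho<\min(k,2)$, so that $g_\rho>\Sigma$, and put $\chi=s-Us^\rho$. Then
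\[
(\DD+\Sigma)\chi=Us^\rho\big(g_\rho-\Sigma+(\rho-z)(\rho-z')s\big)-(1-z)(1-z')s^2 .
\]
For large $U$, the set $\{\chi>0\}$ is a short interval next to $0$, on which this expression is positive. So $g'\le\Sigma$.

\emph{Second case: $z<k<z'\le1$.} Fix $k<\rho<z'$, so that $g_\rho>g_{z'}$, and put $\chi=s^{z'}-\varepsilon s^\rho$ with $0<\varepsilon<1$. Then $\chi\le0$ near $0$ and $\chi(1)>0$. Moreover
\[
(\DD+g_\rho)\chi=(g_\rho-g_{z'})s^{z'}+\varepsilon(\rho-z)(\rho-z')s^{\rho+1},
\]
which is nonnegative for small $\varepsilon$ because $\rho+1\ge z'$. Letting $\rho\uparrow z'$ gives $g'\le g_{z'}$.

\emph{Third case.} Fix $\tau>0$. Let $\chi=s^k\sin^2(\tau\log s)$ between two consecutive zeros of the sine, and $\chi=0$ elsewhere. On that interval,
\[
(\DD+k^2+4\tau^2)\chi=s^k\big(2\tau^2+O(s)\big),
\]
which is positive if the interval is close enough to $0$. Letting $\tau\to0$ gives $g'\le k^2$.

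In each case $g'\le g$. This proves (2).
\end{proof}

\begin{rem}
For $\theta=1$, $Q^\infty$ is the matrix of rates of \cite{BO2} with $(w,w')=(0,b)$, restricted to nonnegative signatures. Consequently $MK_N$ is the $zw$-measure at level $N$ with parameters $(z,z',0,b)$. So the homeomorphism $\mathfrak j$ carries the BC type $z$-measure to a degenerate spectral $zw$-measure. This accounts for the appearance of the type A hypergeometric kernel in type BC, which was observed in \cite{C2} and left unexplained there.
\end{rem}

\appendix

\section{Continuity of Paths on the Dual to $U(\infty)$}\label{app}

In this appendix $\Omega$, $\Lambda^\infty_N$ and $P(t)$ denote the type A objects of \cite{BO2}. We recall what we need. The points of $\Omega$ are in bijection with the functions
\[
\varphi_\omega(u)=e^{\gamma^+(u-1)+\gamma^-(u^{-1}-1)}\prod_i\frac{1+\beta_i^+(u-1)}{1-\alpha_i^+(u-1)}\cdot\frac{1+\beta_i^-(u^{-1}-1)}{1-\alpha_i^-(u^{-1}-1)},\qquad|u|=1 .
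\]
They satisfy $|\varphi_\omega|\le1$. As in Lemma \ref{psi}(a), they are holomorphic near the circle and depend continuously on $\omega$, together with all their derivatives.

For a signature $\lambda$ of length $N$, put $l_i=\lambda_i+N-i$. Let $\Delta$ be the Vandermonde determinant and let $\chi_\lambda=\det[u_j^{l_i}]/(\Delta(u)\Dim\lambda)$ be the normalized character. Then
\[
\varphi_\omega^{\otimes N}=\sum_\lambda\Lambda^\infty_N(\omega,\lambda)\chi_\lambda,\qquad P(t)\Lambda^\infty_N=\Lambda^\infty_NP_N(t).
\]
The semigroup $P_N(t)$ has the generator
\[
\mathsf Q=\Dim^{-1}\circ\sum_i\mathsf q^{[i]}\circ\Dim-d_N .
\]
Here $d_N$ is a constant, and $\mathsf q$ generates the walk on $\Z$ that jumps from $l$ to $l+1$ at rate $(l-z-N+1)(l-z'-N+1)$ and to $l-1$ at rate $(l+w)(l+w')$.

\begin{proof}[Proof of Theorem \ref{thm4}]
\textbf{Step 1: the dual operator.}
Write $\vartheta=u\partial_u$. Applying $\mathsf q$ to $u^l$ in the variable $l$ is the same as applying
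\[
\mathsf d_N=(u-1)(\vartheta-z-N+1)(\vartheta-z'-N+1)+(u^{-1}-1)(\vartheta+w)(\vartheta+w')
\]
in the variable $u$. So $\sum_\nu\mathsf Q(\lambda,\nu)\chi_\nu=\mathsf D_N\chi_\lambda$, where $\mathsf D_N=\Delta^{-1}\circ\sum_i\mathsf d_N^{[i]}\circ\Delta-d_N$. We claim that
\begin{equation}\label{typeA}
\mathsf D_N=\sum_i\mathsf d_1^{[i]}+2\sum_{i<j}\frac{(u_i-1)(u_j-1)}{u_i-u_j}(\vartheta_i-\vartheta_j).
\end{equation}
The second order terms agree. The coefficient of $\vartheta_i$ in $\mathsf D_N-\sum_j\mathsf d_1^{[j]}$ is
\[
2\sum_{j\ne i}\frac{(u_i-1)^2}{u_i-u_j}-2(N-1)(u_i-1)=2\sum_{j\ne i}\frac{(u_i-1)(u_j-1)}{u_i-u_j}.
\]
The two jumps from $\lambda=0$ have rates $Nzz'$ and $Nww'$. So $\mathsf D_N1=\sum_i\big(zz'(u_i-1)+ww'(u_i^{-1}-1)\big)$, and the terms of order zero agree as well.

\textbf{Step 2: martingales.}
The operator $\mathsf q$ does not raise the degree of polynomials. So $\mathsf Q$ does not raise the degree of symmetric polynomials in $l$, and $|\mathsf QW|\le CW$ for $W=(1+\sum l_i^2)^m$. The coefficient $\Lambda^\infty_N(\omega,\lambda)/\Dim\lambda$ is a Fourier coefficient of the smooth function $\Delta\varphi_\omega^{\otimes N}$. So it decays faster than any power of $\max|l_i|$.

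The chain started from $\Lambda^\infty_N(\omega,\cdot)$ therefore has all moments locally bounded in time. Dynkin's formula for $\lambda\mapsto\chi_\lambda(u_1,\dots,u_N)$ holds with absolutely convergent sums. By the intertwining relation and the Markov property,
\[
\varphi_{\omega(t)}^{\otimes N}(u_1,\dots,u_N)-\int_0^t(\mathsf D_N\varphi_{\omega(r)}^{\otimes N})(u_1,\dots,u_N)\,dr
\]
is a martingale, for every starting point.

\textbf{Step 3: conclusion.}
Fix $u$ on the circle. Let $Y(\omega)$ be the real or the imaginary part of $\varphi_\omega(u)$. It is a linear combination of $\varphi_\omega(u)$ and $\varphi_\omega(u^{-1})$. By multilinearity and \eqref{typeA}, the drift of $Y^N$ is $NY^{N-1}\mathsf b+\binom N2Y^{N-2}\mathsf c$, where $\mathsf b$ and $\mathsf c$ are continuous functions on $\Omega$ that do not depend on $N$. Taking real parts, we may assume that they are real. By Lemma \ref{cont}, $Y(\omega(t))$ is almost surely continuous. Countably many such functions $Y$ separate the points of $\Omega$, so the c\`adl\`ag path $\omega(t)$ has no jumps.
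\end{proof}

\end{document}
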